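\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_2}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title{Linear complexity of sums with carry of binary $m$-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The summation generator adds binary $m$-sequences of pairwise coprime degrees with carry. Rueppel introduced it in 1985, determined its period $T$, and conjectured from simulations that its linear complexity $L$ is nearly equal to $T$.

In this paper we show that the conjecture is true in order of magnitude and false as an asymptotic equality. For two registers we prove $L\geq(\frac14-o(1))T$ for all pairs of primitive polynomials, and $L\leq(\frac12+o(1))T$ for infinitely many pairs. For any fixed number $k$ of registers we prove $L\geq T/(\log_2T)^{C_k}$.
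\end{abstract}

\section{Introduction}\label{sec1}
Let $n_1>\cdots>n_k\geq2$ be pairwise coprime integers, and put
$$n=n_1+\cdots+n_k,\qquad T=(2^{n_1}-1)\cdots(2^{n_k}-1).$$
Let $f_i\in\F_2[X]$ be a primitive polynomial of degree $n_i$ with a root $\alpha_i\in\Fb$. The group $G=\F_{2^{n_1}}^*\times\cdots\times\F_{2^{n_k}}^*$ is cyclic of order $T$, with generator $\alpha=(\alpha_1,\ldots,\alpha_k)$. An initial state $x=(x^{(1)},\ldots,x^{(k)})\in G$ gives $k$ binary $m$-sequences
$$a_{i,t}=\mathrm{Tr}_{\F_{2^{n_i}}/\F_2}(x^{(i)}\alpha_i^t)\qquad(1\leq i\leq k,\ t\in\mathbb Z).$$

The linear complexity of a periodic sequence is the length of the shortest linear feedback shift register producing it. Since $T$ is odd, each function $F:G\to\Fb$ has a unique expansion $F=\sum_\chi\widehat F(\chi)\chi$ in the characters $\chi:G\to\Fb^{\,*}$. Let $\wt(F)$ be the number of $\chi$ with $\widehat F(\chi)\neq0$. The following facts are standard \cite{MaSe}.

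\begin{lemma}\label{basic}
(1). (Blahut's theorem) For $F:G\to\F_2$ and $x\in G$, the sequence $(F(x\alpha^t))_t$ has linear complexity $\wt(F)$.

(2). (sums and products) $\wt(F+F')\leq\wt(F)+\wt(F')$ and $\wt(FF')\leq\wt(F)\wt(F')$.
\end{lemma}

In 1985, Rueppel \cite{R1} proposed integer addition as a way of combining $m$-sequences into a keystream.

\begin{definition}
Given an initial carry $c_0\geq0$, the output $z=(z_t)$ of the summation generator is defined by
\begin{equation}\label{gen}
z_t+2c_{t+1}=a_{1,t}+\cdots+a_{k,t}+c_t\qquad(z_t\in\{0,1\},\ c_t\in\mathbb Z).
\end{equation}
We write $L(z)$ for the linear complexity of the periodic part of $z$.
\end{definition}

Rueppel proved that the period of $z$ is $T$, so that $L(z)\leq T$. Meier and Staffelbach \cite{MeSt} studied the correlation properties of $z$. Klapper and Goresky \cite{KG} bounded its $2$-adic span. Lee et al.\ \cite{Lee} eliminated the carry to obtain equations of low degree between input and output. For the linear complexity, Rueppel made the following assertion on the basis of simulations. It is repeated without proof, for any number of registers, in \cite[Chapter 6]{HAC}.

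\begin{conjecture}[\cite{R1}, see also \cite{R2}]
For $k=2$, the bound $L(z)\leq T$ holds with near equality.
\end{conjecture}

Near equality can be read in a weak form, that $L(z)/T$ is bounded away from $0$, or in a strong form, that $L(z)/T\to1$ as the degrees grow. We know of no earlier proof of a lower bound for $L(z)$ that is exponential in $n$.

In this paper we decide both forms. Section \ref{sec2} expresses certain coefficients $\widehat F(\chi)$ as determinants. In Section \ref{sec3} we prove the weak form (Theorem \ref{th1}), and in Section \ref{sec4} we disprove the strong form (Theorem \ref{th2}). Together these results give, for $k=2$,
$$\frac14\leq\liminf_{n\to\infty}\frac{L(z)}{T}\leq\frac12 .$$
In Section \ref{sec5} we prove $L(z)\geq T/(\log_2T)^{C_k}$ for every $k\geq2$ (Theorem \ref{th3}).

\section{A general formula of spectral coefficients}\label{sec2}
In this section $k=1$ is allowed. We first write the periodic part of $z$ as a function on $G$. Let
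$$U_t=\sum_{i=1}^k\sum_{j<t}a_{i,j}2^{j-t}\in\mathbb R .$$

\begin{lemma}\label{periodic}
For every initial carry, $c_t=\lfloor U_t\rfloor$ for all large $t$. Moreover $L(z)\geq1$.
\end{lemma}
\begin{proof}
The $i$-th inner sum lies in $(0,1)$, and its denominator divides $2^{2^{n_i}-1}-1$. These denominators are pairwise coprime, so $U_t$ has odd denominator greater than $1$. From $2U_{t+1}=U_t+\sum_ia_{i,t}$ we get $c_t=\lfloor U_t+(c_0-U_0)2^{-t}\rfloor$. As $U_t$ is periodic and never an integer, the first claim follows. The periodic part of $z$, read backwards, is the binary expansion of the fractional part $\{U_t\}\neq0$. This gives the second claim.
\end{proof}

From now on $c_t=\lfloor U_t\rfloor$ for all $t\in\mathbb Z$, and $z_t$ is given by (\ref{gen}). These are functions on $G$ with $c_t(x)=c_0(x\alpha^t)$ and $z_t(x)=z_0(x\alpha^t)$. Thus $L(z)=\wt(z_t)$ for every $t$.

\begin{definition}
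Let $R_i$ be the set of roots of $f_i$, and $R=R_1\cup\cdots\cup R_k$. For $\theta=\alpha_i^{2^j}$, let $x_\theta$ be the character $x\mapsto(x^{(i)})^{2^j}$. For $E\subseteq R$, let $x_E=\prod_{\theta\in E}x_\theta$. We call $E$ \emph{proper} if $\emptyset\neq E\cap R_i\neq R_i$ for all $i$. A \emph{linear form} is a function $\ell=\sum_{\theta\in R}\ell(\theta)x_\theta$ with $\ell(\theta)\in\Fb$.
\end{definition}

For example, $a_{i,t}=\sum_{\theta\in R_i}\theta^tx_\theta$. The next two lemmas are versions of Key's bound \cite{Key} and Rueppel's root presence test \cite{R2}.

\begin{lemma}\label{coef}
(I). A polynomial of degree at most $m$ in linear forms is a linear combination of the $x_E$ with $|E|\leq m$. Its coefficient at $x_E$ is zero if $E$ is proper and $|E|>m$.

(II). If $E$ is proper and $|E|=m$, then the coefficient of $\ell_1\cdots\ell_m$ at $x_E$ is $\det(\ell_j(\theta))_{1\leq j\leq m,\,\theta\in E}$. In particular it is zero if a factor is repeated.
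\end{lemma}
\begin{proof}
The rule $x_\theta^2=x_{\theta^2}$ reduces a monomial with a repeated factor to a squarefree monomial of lower degree. If $E$ is proper, then $x_E\neq x_{E'}$ for all $E'\neq E$, by uniqueness of binary expansions. This gives (I). It also shows that the coefficient in (II) is a permanent, which equals the determinant in characteristic $2$.
\end{proof}

\begin{lemma}\label{consec}
Let $k=1$ and $1\leq N<n$. If $F$ is a nonzero multilinear polynomial of degree $m$ over $\Fb$ in $a_{1,t},\ldots,a_{1,t+N-1}$, then $\wt(F)\geq\binom nN n^{m-N}$.
\end{lemma}
\begin{proof}
Choose a monomial of degree $m$ in $F$, and multiply $F$ by the $N-m$ missing variables. Every other monomial then has degree less than $N$ or a repeated factor. By Lemma \ref{coef}, the coefficient of the product at each $x_E$ with $|E|=N$ is a nonzero multiple of a Vandermonde determinant. Now apply Lemma \ref{basic} (2).
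\end{proof}

\section{Linear complexity of the sum of two $m$-sequences}\label{sec3}
Let $k=2$, $a_t=a_{1,t}$ and $s_t=a_{1,t}+a_{2,t}\in\F_2$. A position with $s_j=1$ passes the carry on, while a position with $s_j=0$ sets it to $a_j$. The sequence $(s_j)$ is periodic and not constant, so
\begin{equation}\label{carry}
c_t=\sum_{j<t}a_j(1+s_j)s_{j+1}\cdots s_{t-1}.
\end{equation}
Jing, Zhang and Feng \cite{JZF} use the same decomposition, for subtraction, to compute arithmetic autocorrelations.

Define $\omega:R\to\Fb$ by $\omega(\theta)=1+\theta$ on $R_1$ and $\omega(\theta)=0$ on $R_2$. We call $E\subseteq R$ \emph{bad} if $\omega$ agrees on $E$ with a polynomial over $\Fb$ of degree at most $|E|-2$, and \emph{good} otherwise.

\begin{lemma}\label{local}
We have $(n+1)\wt(c_0)\geq\sum_E(|E|-1)$, where $E$ runs over the good proper sets with $|E|\geq3$.
\end{lemma}
\begin{proof}
Let $t\geq1$. Multiplication by $1+s_0$ removes all terms with $j<0$ from (\ref{carry}). Using $(1+s_0)^2=1+s_0$, we see that $(1+s_0)c_t$ is a polynomial of degree at most $t+1$ in linear forms. For $t\geq2$, its part of degree $t+1$ comes from $j=0,1$ and equals
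\begin{equation}\label{top}
(a_0+a_1)s_0s_1\cdots s_{t-1}.
\end{equation}

Let $x_1$ denote the trivial character, so that $1+s_0=\sum_{\theta\in R\cup\{1\}}x_\theta$. Since $\widehat{c_t}(\chi)=\chi(\alpha)^t\widehat{c_0}(\chi)$, the coefficient of $(1+s_0)c_t$ at $x_E$ is
\begin{equation}\label{synd}
x_E(\alpha)^t\sum_{\theta\in R\cup\{1\}}\theta^{-t}\,\widehat{c_0}(x_E/x_\theta).
\end{equation}
Let $E$ be good and proper, with $|E|=m\geq3$. By Lemma \ref{coef}, (\ref{synd}) vanishes for $t=1,\ldots,m-2$. For $t=m-1$ it equals, by (\ref{top}), the determinant with rows $\omega(\theta),1,\theta,\ldots,\theta^{m-2}$ $(\theta\in E)$. This determinant is nonzero because $E$ is good.

Thus $(\widehat{c_0}(x_E/x_\theta))_\theta$ is a nonzero vector satisfying $m-2$ consecutive power-sum equations. By the BCH bound it has at least $m-1$ nonzero entries. Finally, each character equals $x_E/x_\theta$ for at most $n+1$ pairs $(E,\theta)$ with $E$ proper. Summing over $E$ gives the lemma.
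\end{proof}

Let $p_0\in\F_2[X]$ be the polynomial of degree less than $n$ with $p_0\equiv1+X\pmod{f_1}$ and $p_0\equiv0\pmod{f_2}$. It interpolates $\omega$ on $R$. Put $d=\deg p_0$. Since $p_0\neq1+X$, we have $d\geq n_1>n/2$.

\begin{lemma}\label{bad}
For $3\leq m\leq d+1$, at most $\frac2{m+1}\binom nm$ proper sets of size $m$ are bad.
\end{lemma}
\begin{proof}
Let $E$ be such a set, and let $p$ agree with $\omega$ on $E$, where $\deg p\leq m-2<d$. Note that $\omega(\theta^2)=\omega(\theta)^2$. If $p\in\F_2[X]$, then $p=\omega$ on all of $R$, because $E$ meets both $R_1$ and $R_2$. This would give $p=p_0$, which is impossible.

Hence squaring the coefficients of $p$ gives a polynomial $\widetilde p\neq p$. If $p$ differs from $\omega$ at exactly $\delta$ points of $R$, then so does $\widetilde p$. The two polynomials agree at no more than $m-2$ points, so $\delta\geq(n-m+2)/2$.

For each of the $\delta$ points $\theta$ with $p(\theta)\neq\omega(\theta)$, the only bad $m$-subset of $E\cup\{\theta\}$ is $E$. Indeed, the polynomial of another one would agree with $p$ at $m-1$ points and differ from it at $\theta$. Therefore the number of sets $E$ is at most
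$$\frac2{n-m+2}\binom n{m+1}\leq\frac2{m+1}\binom nm .$$
This proves the lemma.
\end{proof}

\begin{theorem}\label{th1}
Let $k=2$.

(I). For all $f_1$ and $f_2$, we have $L(z)\geq\big(\frac14-O(n^{-1/2})\big)T$, with an absolute implied constant.

(II). Let $n_2\to\infty$. For every $f_1$ and all but a proportion $o(1)$ of the primitive polynomials $f_2$ of degree $n_2$, we have $L(z)\geq(\frac12-o(1))T$.
\end{theorem}
\begin{proof}
Let $\mathcal E$ be the family of proper sets of size at most $d+1$. Lemmas \ref{local} and \ref{bad} give
$$(n+1)\wt(c_0)\geq\sum_{E\in\mathcal E}|E|-O(2^n).$$
Now $\sum_{E\subseteq R}\big||E|-\frac n2\big|\leq2^{n-1}\sqrt n$ and $2^n<2T$. Also $z_0=s_0+c_0$ and $\wt(s_0)=n$. Hence
\begin{equation}\label{half}
L(z)\geq\tfrac12|\mathcal E|-O(T/\sqrt n).
\end{equation}
The number of proper sets is $T^*=(2^{n_1}-2)(2^{n_2}-2)\geq\frac47T$. Taking complements shows that $|\mathcal E|\geq T^*/2$. If $d>3n/5$, then $|\mathcal E|\geq T^*-O(T/n)$ by Chebyshev's inequality.

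(I) If $n_2\geq2n/5$, then $T^*=(1-O(2^{-2n/5}))T$. Otherwise $d\geq n_1>3n/5$. In both cases $|\mathcal E|\geq T/2-O(T/n)$, and we apply (\ref{half}).

(II) Here $T^*\sim T$, so it suffices to count the $f_2$ with $d\leq3n/5$. For these, $n_2\geq2n/5$ and $p_0=1+X+qf_1$ with $\deg q\leq n/10$. Since $d<2n_2$, the polynomial $p_0$ determines its factor $f_2$. So there are at most $2^{n_2/4+1}$ exceptions among the $2^{n_2-o(n_2)}$ primitive polynomials of degree $n_2$.
\end{proof}

\section{Pairs of $m$-sequences with deficient linear complexity}\label{sec4}
We keep $k=2$. A short B\'ezout relation between $f_1$ and $f_2$ forces all long carry chains to transmit the same value.

\begin{lemma}\label{bezout}
If $q_1f_1+q_2f_2=1$ in $\F_2[X]$ and $D=\deg(q_2f_2)$, then $L(z)\leq\sum_{m\leq D+1}\binom nm$.
\end{lemma}
\begin{proof}
Write $q_2f_2=\sum_{l=0}^De_lX^l$. This polynomial is $1$ on $R_1$ and $0$ on $R_2$, so $a_j=\sum_le_ls_{j+l}$. If $j<t-D$ and $(1+s_j)s_{j+1}\cdots s_{t-1}=1$, it follows that $a_j=e_1+\cdots+e_D$. Thus (\ref{carry}) becomes
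$$c_t=(e_1+\cdots+e_D)\,s_{t-D}\cdots s_{t-1}+\sum_{j=t-D}^{t-1}a_j(1+s_j)s_{j+1}\cdots s_{t-1}.$$
So $z_t=s_t+c_t$ has degree at most $D+1$, and Lemma \ref{coef} (I) applies.
\end{proof}

It remains to find primitive pairs with $D$ close to $n/2$. For $Q\in\F_2[X]$ let $|Q|=2^{\deg Q}$, and let $\Phi(Q)$ be the number of units modulo $Q$. Euler's function is denoted by $\varphi$.

\begin{lemma}\label{weil}
Let $\deg Q\leq m$. Each residue class coprime to $Q$ contains
$$\frac{\varphi(2^m-1)}{m\,\Phi(Q)}+O(2^{2m/3})$$
primitive polynomials of degree $m$.
\end{lemma}
\begin{proof}
Let $\mathcal N:\F_{2^m}[X]\to\F_2[X]$ be the norm. Each primitive polynomial of degree $m$ equals $\mathcal N(X+\beta)$ for exactly $m$ primitive elements $\beta$. Let $\psi$ be a complex character of $\F_{2^m}^*$, and let $\eta$ be a Dirichlet character modulo $Q$. Then $g\mapsto\psi(g(0))\eta(\mathcal Ng)$ is a Dirichlet character of $\F_{2^m}[X]$ modulo $XQ$.

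This character is nonprincipal unless both $\psi$ and $\eta$ are principal. Indeed, the norm is surjective on units modulo $XQ$ because the extension is unramified. It remains surjective on the units with $g(0)=1$, because nonzero constants have norm $1$. In the nonprincipal case Weil's bound (see \cite{Wan}) gives
$$\Big|\sum_{\beta\neq0}\psi(\beta)\eta(\mathcal N(X+\beta))\Big|\leq m2^{m/2}.$$

Expand the indicators of the residue class and of the primitive elements in characters. The absolute values of the coefficients sum to $1$ in the first expansion. In the second they sum to the number of squarefree divisors of $2^m-1$, which is $2^{o(m)}$. The principal pair gives the main term.
\end{proof}

We now use the Maynard--Tao sieve \cite{May}, evaluated by Fourier transforms as in \cite{Poly}. The sieve was transferred to polynomials in \cite{CHLPT}, and Troupe \cite{Tr} used it to find close primitive polynomials of one prime degree. We need different degrees and an exact B\'ezout relation, so we combine it with a construction of Heath-Brown \cite{HB}.

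\begin{lemma}\label{sieve}
There are infinitely many pairs of primitive polynomials $f_1,f_2$ of distinct prime degrees such that $q_1f_1+q_2f_2=1$ with $\deg q_1,\deg q_2=O(\log n)$.
\end{lemma}
\begin{proof}
(I) \emph{The test function.} For a function $H$ of $K$ variables, put
$$I(H)=\int H^2,\qquad J_j(H)=\int\Big(\int H\,dt_j\Big)^2\prod_{i\neq j}dt_i .$$
Maynard \cite[Proposition 4.3]{May} proved that, for large $K$, the supremum of $\sum_jJ_j(H)/I(H)$ over functions supported on $\{t_i\geq0,\ \sum t_i\leq1\}$ exceeds $\log K-2\log\log K-2$. By scaling and $L^2$ approximation, we can therefore fix $K$ and a smooth $H$, compactly supported in $\{t_i>0,\ \sum t_i<\frac1{10}\}$, such that
\begin{equation}\label{var}
\textstyle\sum_jJ_j(H)>I(H).
\end{equation}
Fix a smooth compactly supported $F$ on $\mathbb R^K$ with $F(t)=\int_{t+[0,\infty)^K}H$ for $t\in[0,\infty)^K$.

(II) \emph{The candidates.} There are distinct nonzero $u_1,\ldots,u_K\in\F_2[X]$ of a common degree with $(u_i+u_j)\mid u_i$ for all $i\neq j$. To see this, start from $u_1=1$. Given $K$ such polynomials, put $v=Xu_1\cdots u_K$ and pass to $v,v+u_1,\ldots,v+u_K$. For every polynomial $h$ we have
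\begin{equation}\label{unit}
\frac{u_j}{u_i+u_j}(u_ih+1)+\frac{u_i}{u_i+u_j}(u_jh+1)=1.
\end{equation}

By Chebyshev's estimate there are arbitrarily large primes $m_1<\cdots<m_K$ with $m_K-m_1=O(\log m_K)$. Put $N=m_K+\lceil\log m_K\rceil$, and let $P_i$ be irreducible of degree $N-m_i$. Let $W$ be the product of the irreducibles of degree at most $\log_2\log N$. Put $M=WP_1\cdots P_K$ and $\gamma=\Phi(M)/|M|$. For large $N$, the polynomial $M$ is squarefree of degree $O(\log N)$, and all irreducible factors of the $u_i$ divide $W$.

Choose $h$ uniformly among the polynomials of degree $N-\deg u_1$ such that $W\mid h$ and $P_i\mid u_ih+1$ for all $i$. These conditions define one class modulo $M$. Put $g_i=(u_ih+1)/P_i$. By (\ref{unit}), the $g_i$ are pairwise coprime. Each $g_i$ is uniform among the polynomials of degree $m_i$ in one class modulo $M_i=u_iM/P_i$. This class is coprime to $M_i$, by (\ref{unit}) and $W\mid h$. If two of the $g_i$ are primitive, then (\ref{unit}) is the required relation.

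(III) \emph{The weights.} Let $\mathbf d=(d_1,\ldots,d_K)$ run over tuples of polynomials coprime to $M$. With $\mu$ the M\"obius function, put
$$\lambda_{\mathbf d}=\prod_i\mu(d_i)\cdot F\Big(\frac{\deg d_1}N,\ldots,\frac{\deg d_K}N\Big),\qquad w(h)=\Big(\sum_{d_i\mid g_i\ \forall i}\lambda_{\mathbf d}\Big)^2 .$$
On expanding the square, only pairs $\mathbf d,\mathbf d'$ with $Q=\prod_i\operatorname{lcm}(d_i,d_i')$ squarefree contribute. We write $\sum'$ for a sum over such pairs. At most $2^{N/5}N^{O(1)}$ terms are nonzero, and each has $\deg Q\leq N/5$. Therefore
$$\mathbb E\,w=\sideset{}{'}\sum\lambda_{\mathbf d}\lambda_{\mathbf d'}/|Q|.$$

If $g_j$ is primitive, only $d_j=d_j'=1$ contributes. The other divisibility conditions put $g_j$ in one coprime class modulo $M_jQ$. Also $\varphi(2^{m_j}-1)\sim2^{m_j}$, since $2^{m_j}-1$ has at most $m_j/\log_2m_j$ prime factors and all of them exceed $m_j$. So Lemma \ref{weil} gives
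$$\mathbb E\big(w\cdot1_{g_j\text{ primitive}}\big)=\frac{1+o(1)}{\gamma N}\sideset{}{'}\sum_{d_j=d_j'=1}\frac{\lambda_{\mathbf d}\lambda_{\mathbf d'}}{\Phi(Q)}+O(2^{-N/10}).$$

(IV) \emph{The main terms.} By Fourier inversion, $F(t)=\int\phi(\xi)e^{-\sum_lt_l(1+\mathrm i\xi_l)}d\xi$ with $\phi$ rapidly decreasing. Put $\sigma_l=(1+\mathrm i\xi_l)/(N\log2)$, and define $\sigma_l'$ from $\xi_l'$ in the same way. Then $\mathbb E\,w$ is the integral, against $\phi(\xi)\phi(\xi')$, of the Euler product
$$\prod_{P\nmid M}\Big(1-\frac1{|P|}\sum_l\big(|P|^{-\sigma_l}+|P|^{-\sigma_l'}-|P|^{-\sigma_l-\sigma_l'}\big)\Big).$$
The product is $O(N^{3K})$, so we may restrict the integral to $|\xi|,|\xi'|\leq\sqrt N$.

We have $\prod_P(1-|P|^{-1-\sigma})=1-2^{-\sigma}$ for $\operatorname{Re}\sigma>0$. Since $\deg M=O(\log N)$, it follows that
$$\prod_{P\nmid M}(1-|P|^{-1-\sigma})=(1+o(1))\frac{\sigma\log2}\gamma$$
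uniformly for $\sigma=O(N^{-1/2})$. Moreover $\sum_{P\nmid M}|P|^{-2}=o(1)$. Hence in the restricted range the Euler product is
$$\frac{1+o(1)}{(\gamma N)^K}\prod_l\frac{(1+\mathrm i\xi_l)(1+\mathrm i\xi_l')}{2+\mathrm i\xi_l+\mathrm i\xi_l'}.$$
The last product integrates against $\phi(\xi)\phi(\xi')$ to $\int_{[0,\infty)^K}(\partial_1\cdots\partial_KF)^2=I(H)$.

The same computation applies to the second sum. There we use the $K-1$ variables of $F|_{t_j=0}$, and $1/(|P|-1)$ in place of $1/|P|$. The resulting integral is $J_j(H)$. Altogether,
$$\mathbb E\Big(w\cdot\big(\#\{j:g_j\text{ primitive}\}-1\big)\Big)=\frac{\sum_jJ_j(H)-I(H)+o(1)}{(\gamma N)^K}.$$
By (\ref{var}) this is positive for large $N$. So two of the $g_j$ are primitive for some $h$.
\end{proof}

\begin{theorem}\label{th2}
There are infinitely many pairs of primitive polynomials of coprime degrees $n_1,n_2=n/2+O(\log n)$ for which
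$$L(z)\leq\Big(\frac12+O\Big(\frac{\log n}{\sqrt n}\Big)\Big)T .$$
\end{theorem}
\begin{proof}
For the pairs of Lemma \ref{sieve}, the numbers $n_1$, $n_2$ and $D$ are all $n/2+O(\log n)$. Now use Lemma \ref{bezout} and $\binom nm=O(2^n/\sqrt n)$.
\end{proof}

\section{Linear complexity of the sum of several $m$-sequences}\label{sec5}
In this section $k\geq2$ is fixed, implied constants may depend on $k$, and $\lambda=n/(k-1)$. The determinants that arise are governed by the $\Fb[X]$-modules
$$K(A)=\Big\{(p_1,\ldots,p_k)\in\Fb[X]^k:\ \sum_ip_i=0,\ \ p_i\text{ vanishes on }A\cap R_i\Big\}\qquad(A\subseteq R).$$
The degree of a vector is the largest degree of its entries. Let $\delta(A)$ be the least degree of a nonzero vector in $K(A)$.

We recall some facts on reduced polynomial matrices \cite[Section 6.3]{Kai}. For a submodule $\mathcal M\subseteq\Fb[X]^k$, let $\deg\mathcal M$ be the largest degree of a maximal minor of a basis. Passing to a submodule of finite $\Fb$-codimension $c$ increases the degree by $c$. The degrees of the vectors in any basis sum to at least $\deg\mathcal M$. Bases attaining equality exist, and are called \emph{reduced}. They all have the same multiset of degrees, whose minimum is the least degree of a nonzero vector. Every part of a reduced basis is a reduced basis of its span.

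\begin{lemma}\label{syz}
Let $k\geq3$, $n_1\leq\lambda$, and let $n$ be large. Then at least $2^nn^{-O(1)}$ sets $A\subseteq R$ satisfy $\delta(A)=|A|/(k-1)+O(1)$.
\end{lemma}
\begin{proof}
(I) \emph{Subspaces.} Let $S$ be a subspace of dimension $\rho\geq1$ in the hyperplane $\sum p_i=0$ of $\Fb(X)^k$. Put $S^0=S\cap K(\emptyset)$. Let $N(S)$ be the set of all $\theta\in R_i$ $(1\leq i\leq k)$ such that $p_i(\theta)\neq0$ for some $p\in S^0$. By the Chinese remainder theorem, conditions at distinct points of $N(S)$ are independent. Thus
\begin{equation}\label{degS}
\deg(K(A)\cap S)=\deg S^0+|A\cap N(S)|.
\end{equation}
In particular $\deg K(A)=|A|$. We claim that
\begin{equation}\label{stable}
|N(S)|+2\deg S^0\geq\rho\lambda .
\end{equation}

Choose a set $I$ of $\rho$ coordinates that are independent on $S$. Some coordinate $j\notin I$ is nonzero on $S$, because all coordinates sum to zero. Take a reduced basis of $S^0$. Its minor on $I$ is nonzero and vanishes on $R_i\setminus N(S)$ for every $i\in I$. One of its $j$-th entries is nonzero and vanishes on $R_j\setminus N(S)$. Both polynomials have degree at most $\deg S^0$. Finally, any $\rho+1$ of the $n_i$ sum to at least $n-(k-1-\rho)\lambda=\rho\lambda$. This proves (\ref{stable}).

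(II) \emph{Changing one point.} Fix $A$ and a reduced basis $b_1,\ldots,b_{k-1}$ of $K(A)$, with degrees $\delta_1\leq\cdots\leq\delta_{k-1}$. Let $S_\rho$ be the $\Fb(X)$-span of $b_1,\ldots,b_\rho$. The \emph{type} of $\theta\in R$ is the least $s$ with $\theta\in N(S_s)$. Put $\varepsilon_\theta=1$ if $\theta\notin A$, and $\varepsilon_\theta=-1$ otherwise. We show that passing from $A$ to $A\triangle\{\theta\}$ replaces $\delta_s$ by $\delta_s+\varepsilon_\theta$ and preserves the other degrees.

Suppose $\theta\in R_i\setminus A$. By (\ref{degS}), $b_s$ is the first basis vector whose $i$-th entry is nonzero at $\theta$. Subtract constant multiples of $b_s$ from the later vectors so that their $i$-th entries vanish at $\theta$. Then replace $b_s$ by $(X-\theta)b_s$.

Suppose $\theta\in A$. By (\ref{degS}) there is $v\in K(A\setminus\{\theta\})\cap S_s$ outside $K(A)$, and no such $v$ lies in $S_{s-1}$. After subtracting an element of $K(A)\cap S_s$, we may assume that $(X-\theta)v$ is a constant linear combination of $b_1,\ldots,b_s$. This combination involves $b_s$. Replace $b_s$ by $v$.

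In both cases we obtain a basis of $K(A\triangle\{\theta\})$ whose degrees are at most the asserted ones. Equality holds because this module has degree $|A|+\varepsilon_\theta$.

(III) \emph{Two moments.} Put $\nu_s=\delta_s-|A|/(k-1)$ and $H(A)=1+\sum_s\nu_s^2$. Then $\sum_s\nu_s=0$, and a point $\theta$ of type $s$ satisfies
$$\eta_\theta:=H(A\triangle\{\theta\})-H(A)=2\varepsilon_\theta\nu_s+\frac{k-2}{k-1}.$$
By (\ref{degS}) and (\ref{stable}),
$$\sum_{\theta\in N(S_\rho)}\varepsilon_\theta=|N(S_\rho)|+2\deg S_\rho^0-2\sum_{s\leq\rho}\delta_s\geq\sum_{s\leq\rho}(\lambda-2\delta_s),$$
with equality for $\rho=k-1$. Since $\nu_s$ is nondecreasing, partial summation gives
\begin{equation}\label{first}
\sum_\theta\eta_\theta\leq n+2\sum_s\nu_s(\lambda-2\delta_s)=n-4\sum_s\nu_s^2\leq n .
\end{equation}

Let $\kappa=180k^4$, and suppose that $|A|\leq3n/5$ and $H=H(A)\geq9\kappa^2$. If $b_1$ has exactly two nonzero entries, in positions $i$ and $j$, then $|N(S_1)|=n_i+n_j\geq\lambda$. Otherwise $b_1$ has at least three nonzero entries, and one of them is in a position with $n_i\geq2\lambda/3$. That entry has at most $\delta_1\leq3\lambda/5$ zeros. In both cases at least $\lambda/15$ points have type $1$.

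Also $|\nu_s|\leq k|\nu_1|$ for all $s$, so $\nu_1^2\geq H/(2k^3)\geq1$. Hence $|\eta_\theta|\geq|\nu_1|$ for points of type $1$, and
\begin{equation}\label{second}
\sum_\theta\eta_\theta^2\geq\frac{nH}{30k^4}.
\end{equation}

(IV) \emph{Counting.} For any $A$, let $\Delta(A)=\sum_\theta\big(H(A\triangle\{\theta\})^{-\kappa}-H(A)^{-\kappa}\big)$. Then $\sum_A\Delta(A)=0$ and $\Delta(A)\geq-n$.

For the sets considered in (\ref{second}) we have $|\eta_\theta|\leq3\sqrt H\leq H/\kappa$. For $|\kappa y|\leq1$ we have $(1+y)^{-\kappa}\geq e^{-\kappa y}\geq1-\kappa y+\kappa^2y^2/3$. So for these sets (\ref{first}) and (\ref{second}) give
$$\Delta(A)\geq\kappa nH^{-\kappa-1}\geq n^{-O(1)}.$$
The remaining sets must therefore form a proportion at least $n^{-O(1)}$ of all sets. Those with $|A|>3n/5$ form an exponentially small proportion. Hence at least $2^nn^{-O(1)}$ sets have $H(A)<9\kappa^2$, and for them $\nu_1=O(1)$.
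\end{proof}

Let $y_i=\sum_{t\geq0}a_{i,t}2^t$, a $2$-adic integer. Write $[Y;M]=\binom YM\bmod2$. By Lucas' theorem, this is the product of the binary digits of $Y$ at the positions where $M$ has digit $1$. In particular,
$$z_J=[c_0+y_1+\cdots+y_k;\,2^J].$$
We call a sequence of generators \emph{balanced} if $n_k\to\infty$ and either $k=2$ or $(\lambda-n_1)/\sqrt{n_1\log n_1}\to\infty$.

\begin{lemma}\label{core}
Fix integers $r,e$ with $2^r\geq2k$ and $0\leq e\leq2^r$. Let $P=\prod_{i=1}^k\prod_{t=-r}^{-1}(1+a_{i,t})$. For all sufficiently late members of a balanced sequence, there is $J$ with $r<J\leq\lambda/2+O(\sqrt{n\log n})$ such that
$$\wt\big(P\cdot[y_1+\cdots+y_k;\,2^J+e]\big)\geq2^nn^{-O(1)}.$$
\end{lemma}
\begin{proof}
(I) \emph{The part of highest degree.} Let $J$ be large, and let $M=2^J+e$ have binary digits $M_t$. Modulo $2$ we have $(1+X)^{y_1+\cdots+y_k}=\prod_{i,t}(1+a_{i,t}X^{2^t})$. Hence
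$$[y_1+\cdots+y_k;M]=\sum\ \prod_{t=0}^J\sigma_{m_t}(a_{1,t},\ldots,a_{k,t}).$$
Here $\sigma_m$ is the $m$-th elementary symmetric polynomial, and the sum is over $0\leq m_t\leq k$ with $\sum m_t2^t=M$. These tuples correspond to integer sequences $(\kappa_t)$ with
$$\kappa_0=\kappa_{J+1}=0,\qquad0\leq m_t=M_t+2\kappa_{t+1}-\kappa_t\leq k .$$
Such sequences have $\kappa_t\leq k-1$, and they are closed under pointwise maximum. Since $\sum m_t=\sum M_t+\sum\kappa_t$, exactly one tuple has the highest degree. It comes from the largest sequence.

One admissible sequence has $\kappa_t=0$ for $t\leq r+1$, then $\kappa_{t+1}=\lfloor(\kappa_t+k)/2\rfloor$ for $r<t<J-r$, and $\kappa_{t+1}=\lceil\kappa_t/2\rceil$ for $J-r\leq t<J$. It equals $k-1$ for $2r<t\leq J-r$. So the tuple of highest degree has $m_t=k-1$ for $2r<t<J-r$. We call these times \emph{inner}, and the other $4r+2$ times in $[-r,J]$ \emph{outer}.

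Multiply $P\cdot[y_1+\cdots+y_k;M]$ by $a_{1,t}\cdots a_{k-m_t,t}$ for each outer $t\geq0$, and call the result $F$. This increases $\wt$ by a factor at most $n^{O(1)}$. Up to terms with a repeated factor, the part of highest degree of $F$ is
$$\prod_{t\text{ outer}}\ \prod_{i\leq k}a_{i,t}\cdot\prod_{t\text{ inner}}\ \prod_{i<k}(a_{i,t}+a_{k,t}).$$

Let $V$ be the space of vectors $(p_1,\ldots,p_k)$ of degree at most $J+r$ such that
$$p_1+\cdots+p_k=b+X^Jb',\qquad\deg b\leq3r,\quad\deg b'\leq r.$$
Evaluate a vector at $\theta\in R_i$ by taking $p_i(\theta)$. Apply Lemma \ref{coef}, multiplying column $\theta$ of the determinant by $\theta^r$. We find that $\widehat F(x_E)\neq0$ whenever $E$ is proper and the evaluation map $V\to\Fb^{\,E}$ is bijective.

(II) \emph{The choice of $J$.} There are an integer $\delta$ and a family $\mathcal A$ of at least $2^nn^{-O(1)}$ sets such that
$$\delta\leq n_{k-1},\qquad\delta\leq\lambda/2+O(\sqrt{n\log n}),$$
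and every $A\in\mathcal A$ satisfies
$$\delta(A)=\delta,\qquad|A|=(k-1)\delta+O(1),\qquad n_i/3\leq|A\cap R_i|\leq2n_i/3 .$$
For $k=2$ we have $\delta(A)=|A|$, and we take all $A$ with $|A\cap R_i|=\lfloor n_i/2\rfloor$.

For $k\geq3$ we start from Lemma \ref{syz}. Here $n_k=\sum_{i<k}(\lambda-n_i)\geq\sqrt n$. By Hoeffding's inequality we may impose the conditions on $|A\cap R_i|$, together with $|A|\leq n/2+O(\sqrt{n\log n})$. We then keep the most frequent value of $\delta(A)$. The bound $\delta\leq n_{k-1}$ follows from balance, since $2n_{k-1}\geq n_{k-1}+n_k\geq\lambda+(\lambda-n_1)$.

Suppose $J+r<\delta$, and some nonzero vector of $V$ vanishes on all of $R$. Then $p_1=\cdots=p_{k-1}=0$ and $f_k\mid b+X^Jb'$. Taking components over $\F_2$, we may assume $b,b'\in\F_2[X]$, not both zero. Since $n_k$ is large, $b'(\alpha_k)\neq0$ and $\alpha_k^J=b(\alpha_k)/b'(\alpha_k)$. This allows at most $2^{4r+2}$ values of $\alpha_k^J$. So we can choose $J=\delta-O(1)$ with $J+r<\delta$ such that evaluation on $R$ is injective on $V$.

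(III) \emph{Counting.} Let $A\in\mathcal A$. Since $J+r<\delta(A)$, the kernel of $V\to\Fb^{\,A}$ contains no nonzero vector with $\sum p_i=0$. Its dimension is therefore at most $4r+2$. Adding at most $4r+2$ points to $A$ makes evaluation injective. As $\dim V=|A|+O(1)$, deleting $O(1)$ points then makes it bijective. The resulting set $E$ is proper, and each $E$ comes from at most $n^{O(1)}$ sets $A$. Thus $\wt(F)\geq2^nn^{-O(1)}$, which proves the lemma.
\end{proof}

We can now treat arbitrary degrees, by adjoining the longest registers one at a time.

\begin{theorem}\label{th3}
For each $k\geq2$ there is a constant $C_k$ such that every summation generator on $k$ binary $m$-sequences of pairwise coprime degrees $n_i\geq2$ satisfies
$$L(z)\geq T/(\log_2T)^{C_k}.$$
\end{theorem}
\begin{proof}
Otherwise there is a sequence of generators with $\log(T/L(z))/\log n\to\infty$. By Lemma \ref{periodic}, $n\to\infty$ along it. It suffices to prove $L(z)\geq2^nn^{-O(1)}$ along a subsequence, with constants that may depend on the subsequence. So we may assume that each register is either fixed or has $n_i\to\infty$. Fix $r$ with $2^r\geq2k$.

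(I) \emph{The short registers.} We choose $b<k$ and use primes for the generator formed by registers $b+1,\ldots,k$. We shall find integers $J'>r$ and $e$, a constant $\epsilon>0$, and a Boolean function $P$ of these registers with $\wt(P)\leq n^{O(1)}$, such that $\{U_0'\}\leq1-\epsilon$ wherever $P=1$, and
\begin{equation}\label{start}
\wt\big(P\cdot[c_0'+y_{b+1}+\cdots+y_k;\,2^{J'}+e]\big)\geq2^{n'}n^{-O(1)}.
\end{equation}
If $b=0$ we shall have $e=0$. If $b\geq1$ we shall have
$$b\leq e\leq2^r,\qquad n_b\to\infty,\qquad J'\leq n_b/2+O(\sqrt{n_b\log n_b}).$$

(I.1) Suppose that some registers are fixed, and let them be $b+1,\ldots,k$. Let $P$ be the indicator of one state with $z_r'=1$. Take $e=2^r$ and $J'=r+T'$. The function in (\ref{start}) is $Pz_{J'}'z_r'=P\neq0$, and all the requirements hold.

(I.2) Suppose that all $n_i\to\infty$. For $i<k$ put $\lambda_i=(n_i+\cdots+n_k)/(k-i)$. We may assume that each $(\lambda_i-n_i)/\sqrt{n_i\log n_i}$ either tends to $+\infty$ or is bounded above. Let $b\leq k-2$ be least such that registers $b+1,\ldots,k$ form a balanced sequence. Apply Lemma \ref{core} to them with $e=b$. Where $P=1$ we have $U_0'\leq\frac12$ and $c_0'=0$, so (\ref{start}) holds. If $b\geq1$, the minimality of $b$ gives
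$$\lambda_{b+1}-n_b=\frac{k-b}{k-b-1}(\lambda_b-n_b)\leq O(\sqrt{n_b\log n_b}),$$
and the bound on $J'$ follows.

(II) \emph{The long registers.} Fix $l$ with $k2^{-l}<\epsilon$. Put $M_{b+1}=2^{J'}+e$, and for $i\leq b$ put
$$J_i=\max(\lfloor n_i/2\rfloor,J')+b+1-i,\qquad M_i=2^{J_i}+i-1,\qquad Q_i=\prod_{t=-l}^{-1}(1+a_{i,t}).$$
Then $J_1>\cdots>J_b>J'$ and $J_i=n_i/2+O(\sqrt{n_i\log n_i})$. For $i\leq b+1$, define a function of registers $i,\ldots,k$ by
$$F_i=PQ_i\cdots Q_b\cdot[c_0'+y_i+\cdots+y_k;\,M_i].$$

Let $i\leq b$. Vandermonde's identity $[y_i+Y;M_i]=\sum_m[y_i;m][Y;M_i-m]$ writes $F_i$ as a multilinear polynomial in $a_{i,-l},\ldots,a_{i,J_i}$. Its coefficients are functions of the later registers. The coefficient of the monomial
$$a_{i,-l}\cdots a_{i,-1}\cdot[y_i;\,M_i-M_{i+1}]$$
is $F_{i+1}$. We have $M_i-M_{i+1}=(2^{J_i}-1)-2^j-e'$ with $r<j<J_i$ and $0\leq e'<2^r$. So this monomial omits only $O(1)$ of the variables.

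For each character $\chi$ with $\widehat{F_{i+1}}(\chi)\neq0$, apply Lemma \ref{consec} to the coefficient of $\chi$ in $F_i$, which is a function of register $i$. Summing over $\chi$ gives
$$\wt(F_i)\geq\wt(F_{i+1})\binom{n_i}{J_i+l+1}n^{-O(1)}\geq\wt(F_{i+1})\,2^{n_i}n^{-O(1)}.$$
Together with (\ref{start}), this yields $\wt(F_1)\geq2^nn^{-O(1)}$.

Where $PQ_1\cdots Q_b=1$ we have $0\leq U_0-U_0'<\epsilon$, and so $c_0=c_0'$. Thus $F_1=PQ_1\cdots Q_b\,z_{J_1}$, where $J_1$ means $J'$ if $b=0$. Lemma \ref{basic} (2) now gives $L(z)\geq2^nn^{-O(1)}$. This contradiction proves Theorem \ref{th3}.
\end{proof}

\begin{remark}
Theorems \ref{th1} and \ref{th2} show that the conjecture of Section \ref{sec1} holds in the weak form and fails in the strong form. We have not determined the exact value of $\liminf L(z)/T$ in $[\frac14,\frac12]$. For $k\geq3$, Theorem \ref{th3} gives $L(z)=T^{1-o(1)}$, but we have not shown that $L(z)/T$ is bounded away from $0$.
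\end{remark}

\end{document}
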